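\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title[Existence of integral points on symmetric cubic surfaces]{Existence of integral points on symmetric affine cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
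\thanks{2020 {\em Mathematics Subject Classification} 14G12 (primary), 11D25, 11P05, 14G05 (secondary).}

\begin{abstract}
We give infinitely many cubic polynomials $f(u)\in\Z[u]$, among them $u^3-85u$, for which the log $K3$ surface $f(u_1)+f(u_2)+f(u_3)=n$ satisfies the integral Hasse principle for every integer $n$. For a positive proportion of all monic cubic polynomials we show that this surface has an integral point for a positive proportion of $n$. After inverting $3$, the latter holds for every monic cubic that is not a translate of a pure cube. The results are unconditional.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Which integers are sums of three values of a given cubic polynomial $f(u)\in\Z[u]$? Equivalently, for which $n\in\Z$ is there an integral point on the surface
\begin{equation}\label{eq:Un}
\U_n: f(u_1)+f(u_2)+f(u_3)=n\subset\A^3_{\Z}\,?
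\end{equation}
The set $\U_n(\A_\Z):=\U_n(\mathbb{R})\times\prod_p\U_n(\Z_p)$ has to be non-empty, and $\U_n$ satisfies the \emph{integral Hasse principle} if this condition is sufficient. For $f(u)=u^3$, a conjecture of Heath-Brown \cite{HB92} predicts that it is sufficient for every $n$. Even the statement that a positive proportion of integers are sums of three cubes is known only under deep hypotheses \cite{W21}. The smooth surfaces \eqref{eq:Un} are log $K3$ surfaces, and a typical one is expected to have only about $\log H$ integral points of height at most $H$, see \cite{BW24}.

Previous work on these families has concentrated on obstructions. Colliot-Th\'el\`ene and Wittenberg \cite{CTW12} proved that there is never an integral Brauer--Manin obstruction when $f(u)=u^3$. Uppal \cite{U22} proved the same for any monic $f$ and all but finitely many $n$. Such obstructions do occur on diagonal affine cubic surfaces \cite{LMU23}.

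The known existence theorems for log $K3$ surfaces use additional structure. Beukers \cite{B99} and Hassett and Tschinkel \cite{HT01} start from a line on the cubic surface, and Harpaz \cite{H19} from a conic bundle. Ghosh and Sarnak \cite{GS22} prove the integral Hasse principle for almost all Markoff surfaces, whose boundary is a triangle of lines. The boundary of \eqref{eq:Un} is a smooth curve of genus one, and typically there is neither a line nor a conic over $\Q$. We know of no cubic $f$ for which $\U_n(\Z)$ has previously been shown to be non-empty for a positive proportion of $n$. Our main result settles the question for all $n$, for infinitely many $f$.

\begin{theorem}\label{thm:HP}
Let $f(u)=u^3-85u$ and $d=6$, or let $f(u)=3m^2u^3+u$ with $m$ an odd integer and $d=2$. Then $\U_n$ satisfies the integral Hasse principle for every $n\in\Z$. More precisely,
\[
\U_n(\Z)\neq\emptyset\iff \U_n(\A_\Z)\neq\emptyset\iff d\mid n .
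\]
\end{theorem}

Thus every integer is a sum of three numbers $(u^3-85u)/6$, and also of three numbers $(3u^3+u)/2$, with $u\in\Z$. Two summands are not enough. For comparison, Sugar \cite{S41}, improving a result of Hua, showed that four values of $(u^3-u)/6+ku$ suffice for any $k\in\Z$. Our first polynomial is the case $k=-14$.

For a much larger class of polynomials we obtain a set of $n$ of positive density.

\begin{theorem}\label{thm:density}
Let $f(u)=u^3+a_2u^2+a_1u+a_0\in\Z[u]$ and suppose that $a:=a_1-a_2^2/3$ is non-zero.
\begin{enumerate}
\item If $3\mid a_1$, $3\mid a_2$ and $a\neq-3$, then $\U_n(\Z)\neq\emptyset$ for all $n$ in some residue class modulo $|a(a+3)|$.
\item If $3\mid a_2$ and $3a=1-4r^3$ for an integer $r\neq1$, then $\U_n(\Z)\neq\emptyset$ for all $n$ in some residue class.
\item In all cases, $\U_n(\Z[1/3])\neq\emptyset$ for all integers $n$ in some residue class.
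\end{enumerate}
\end{theorem}

Part (1) applies to one ninth of all monic cubics, and part (2) to infinitely many values of $a$ prime to $3$. Both theorems come from sections of the whole family \eqref{eq:Un} over the $n$-line. Over $\Q$, such a section exists as soon as $f$ is not essentially a cube.

\begin{theorem}\label{thm:section}
Let $f(u)\in\Q[u]$ be a cubic polynomial which is not of the form $\alpha(u+\beta)^3+\gamma$. Then there are $x,y,z\in\Q[t]$ of degree at most $4$ such that
\[
f(x(t))+f(y(t))+f(z(t))=t.
\]
There are no such polynomials of degree at most $3$.
\end{theorem}

For some other ternary cubics there are classical sections of degree one, such as $(t+1)^3+(t-1)^3-2t^3=6t$. The last assertion of Theorem \ref{thm:section} shows that nothing so simple exists for symmetric surfaces. Our starting point is Mahler's identity \cite{M36}
\begin{equation}\label{eq:Mahler}
(3t-9t^4)^3+(9t^4)^3+(1-9t^3)^3=1 .
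\end{equation}
It represents a single integer, but its first two entries have a sum which is linear in $t$. We deform \eqref{eq:Mahler} so that this sum appears on the right hand side. We also find all sections of degree $4$. There is exactly one further family, and it accounts for the polynomial $u^3-85u$.

We do not settle the case $f(u)=u^3$, nor Sun's question, studied in \cite{U22}, of whether every integer is a sum of three tetrahedral numbers. We answer the latter positively over $\Z[1/3]$ and over $\Z[\sqrt{-3}]$, and we show that a section giving integral points in either problem must have degree at least $5$.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:construct} we construct the two families of sections, and in Section \ref{sec:classify} we show that there are no others of degree at most $4$. Section \ref{sec:geometry} describes the geometry of the surfaces in Theorem \ref{thm:HP}. The three theorems above are proved in Section \ref{sec:main}, and Section \ref{sec:tet} treats tetrahedral numbers. All computations can be checked by hand.

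\section{Preliminaries}\label{sec:prelim}
\begin{notation}
For an element $a$ of a commutative ring, put
\[
g_a(u):=u^3+au,\qquad F_a(x,y,z):=g_a(x)+g_a(y)+g_a(z).
\]
We write $X_n\subset\mathbb{P}^3_\Q$ for the projective closure of $\U_n\times_\Z\Q$, and $\bar X_n$ for its base change to $\bar\Q$. A residue class always has a positive modulus.
\end{notation}

If $f(u)=u^3+a_2u^2+a_1u+a_0$ and $a=a_1-a_2^2/3$, then
\begin{equation}\label{eq:complete}
f(u)=g_a(u+a_2/3)+f(-a_2/3).
\end{equation}
It is therefore enough to study $F_a$, provided that we keep track of denominators. We will often use the formula
\begin{equation}\label{eq:pair}
g_a(s+v)+g_a(s-v)=6sv^2+2s^3+2as .
\end{equation}

\begin{definition}
Let $a\in\Q$. A \emph{section} of $F_a$ is a triple $(x,y,z)\in\Q[t]^3$ such that
\[
F_a(x,y,z)=At+B\quad\text{with }A,B\in\Q,\ A\neq0 .
\]
Its \emph{degree} is the largest of the degrees of $x,y,z$. Two sections are \emph{equivalent} if they differ by a permutation of the coordinates and an invertible affine substitution in $t$ over $\Q$.
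\end{definition}

Replacing $t$ by $(t-B)/A$ turns such a triple into a section, in the usual sense, of the morphism $F_a:\A^3_\Q\to\A^1_\Q$. To classify sections we need the exponent three case of Fermat's Last Theorem.

\begin{theorem}[Euler]\label{thm:Euler}
If $x,y,z\in\Q$ and $x^3+y^3+z^3=0$, then $xyz=0$.
\end{theorem}

\section{Two families of sections}\label{sec:construct}
In this section we prove the identities from which all our integral points are obtained. The parameters may lie in any field of characteristic $0$.

\subsection{A deformation of Mahler's identity}
The idea is to find an affine line on the auxiliary surface $x^3+y^3+g_a(z)=\text{constant}$ along which $x+y$ has degree one. Since $F_a$ differs from $x^3+y^3+g_a(z)$ by $a(x+y)$, it is then linear along this curve.

\begin{proposition}\label{prop:I}
Let $a=3pq$ and put
\begin{equation}\label{eq:I}\tag{I}
x=3pt-9(p+q)t^4,\qquad y=3qt+9(p+q)t^4,\qquad z=p-q-9(p+q)t^3 .
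\end{equation}
Then
\[
F_a(x,y,z)=3a(p+q)\,t+p^3-q^3 .
\]
\end{proposition}

\begin{proof}
Write $e=p+q$, $b=p-q$ and $w=9et^3$. Then
\[
x+y=3et,\qquad x-y=t(3b-2w),\qquad z=b-w,\qquad 3e^2=3b^2+4a .
\]
Using $4(x^3+y^3)=(x+y)\big((x+y)^2+3(x-y)^2\big)$, we find
\[
x^3+y^3=\frac w4\big(3e^2+(3b-2w)^2\big)=w^3-3bw^2+(3b^2+a)w=g_a(b)-g_a(b-w).
\]
Hence $x^3+y^3+g_a(z)=g_a(b)=p^3-q^3$. Now add $a(x+y)=3aet$.
\end{proof}

Taking $(p,q)=(1,0)$ recovers \eqref{eq:Mahler}.

\subsection{An odd family}
The polynomial $F_a$ changes sign under $(x,y,z)\mapsto(-y,-x,-z)$. On the curves of the second family this involution acts by $t\mapsto-t$.

\begin{proposition}\label{prop:II}
Let $3a=h^2(1-4r^3)$ and put
\begin{equation}\label{eq:II}\tag{II}
x=h(t+v),\qquad y=h(t-v),\qquad z=h(4rt-6t^3),\qquad\text{where } v=6t^4-6rt^2+r^2 .
\end{equation}
Then
\[
F_a(x,y,z)=\tfrac23\,h^3(r-1)\big(2r^3-(r+1)^3\big)\,t .
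\]
\end{proposition}

\begin{proof}
As $g_{h^2a}(hu)=h^3g_a(u)$, we may assume that $h=1$. We have
\begin{align*}
6tv^2&=216t^9-432rt^7+288r^2t^5-72r^3t^3+6r^4t,\\
z^3&=-216t^9+432rt^7-288r^2t^5+64r^3t^3 .
\end{align*}
Since $x^3+y^3=6tv^2+2t^3$, it follows that
\[
x^3+y^3+z^3=(2-8r^3)t^3+6r^4t=6at^3+6r^4t .
\]
Also $x+y+z=(2+4r)t-6t^3$. The cubic terms in $F_a(x,y,z)$ therefore cancel, and the coefficient of $t$ is
\[
6r^4+\tfrac13(1-4r^3)(2+4r)=\tfrac23(r^4-4r^3+2r+1)=\tfrac23(r-1)\big(2r^3-(r+1)^3\big).\qedhere
\]
\end{proof}

\section{Sections of low degree}\label{sec:classify}
Throughout this section we fix $a\in\Q$, which may be zero. We show that \eqref{eq:I} and \eqref{eq:II} exhaust the sections of degree at most $4$.

\begin{lemma}\label{lem:degree}
Every section of $F_a$ has degree at least $4$. A section of degree $4$ is equivalent to one of the form $(t+v,t-v,z)$ with $\deg v=4$ and $\deg z=3$.
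\end{lemma}

\begin{proof}
Let $(x,y,z)$ be a section of degree $D$. Then $D\geq1$, and the coefficients of $t^D$ in $x,y,z$ form a non-zero rational solution of the Fermat cubic. By Theorem \ref{thm:Euler}, after permuting the coordinates we can write $x=s+v$ and $y=s-v$, where $\deg v=D$ and both $s$ and $z$ have degree less than $D$. By \eqref{eq:pair},
\begin{equation}\label{eq:basic}
6sv^2+2s^3+2as+g_a(z)=At+B .
\end{equation}
We have $s\neq0$, since $g_a(z)$ cannot have degree one. The degree $\deg s+2D$ of the first term exceeds both $3\deg s$ and $1$, so
\[
\deg s+2D=3\deg z\leq 3D-3 .
\]
If $D\leq4$, the only possibilities for $(D,\deg s,\deg z)$ are $(3,0,2)$ and $(4,1,3)$.

In the first case, translate $t$ so that $z$ is an even polynomial. Let $v_0$ and $v_1$ be the even and odd parts of $v$. The odd part of \eqref{eq:basic} reads $12sv_0v_1=At$, which is impossible because $\deg v_1=3$ and $A\neq0$. In the second case an affine substitution makes $s=t$.
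\end{proof}

\begin{theorem}\label{thm:classify}
Every section of $F_a$ of degree at most $4$ is equivalent to \eqref{eq:I} for some $p,q\in\Q$ with $a=3pq$, or to \eqref{eq:II} for some $h,r\in\Q$ with $3a=h^2(1-4r^3)$.
\end{theorem}

\begin{proof}
Take the section in the form given by Lemma \ref{lem:degree}, so that
\begin{equation}\label{eq:quartic}
6tv^2+2t^3+2at+z^3+az=At+B .
\end{equation}
The leading coefficients $v_4$ of $v$ and $c$ of $z$ satisfy $6v_4^2=-c^3$. Putting $k=-v_4/c\in\Q^\times$, we get $c=-6k^2$ and $v_4=6k^3$. There are unique $\lambda,\alpha,\beta\in\Q$ with
\[
z=c\big(t(t+\lambda)^2+\ell\big),\qquad \ell=\alpha t+\beta .
\]

We work in $\Q((t^{-1}))$, and write $O(t^j)$ for a series of degree at most $j$. Define $R$ by the binomial series
\begin{align}
R&=t(t+\lambda)^3\left(1+\frac{\ell}{t(t+\lambda)^2}\right)^{3/2}\notag\\
&=t(t+\lambda)^3+\frac32(t+\lambda)\ell+\frac{3\ell^2}{8t(t+\lambda)}-\frac{\ell^3}{16t^2(t+\lambda)^3}+O(t^{-4}).\label{eq:R}
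\end{align}
Then $z^3=c^3tR^2$. With $V=v/(6k^3)$ we also have $6tv^2=-c^3tV^2$. So \eqref{eq:quartic} gives
\[
c^3(R-V)(R+V)=-(2+ac)t^2-2ac\lambda t+O(1).
\]
Both $R$ and $V$ have leading term $t^4$. Hence $R-V=O(t^{-2})$, and so $R+V=2t^4+6\lambda t^3+O(t^2)$. Dividing, we obtain
\begin{equation}\label{eq:RV}
R=V-\frac{2+ac}{2c^3}\,t^{-2}+\frac{\lambda(6+ac)}{2c^3}\,t^{-3}+O(t^{-4}).
\end{equation}

Let $R_j$ be the coefficient of $t^j$ in $R$. To read off these coefficients from \eqref{eq:R}, note that
\begin{align*}
\frac{\ell^2}{t(t+\lambda)}&=\alpha^2+\frac{\alpha(2\beta-\alpha\lambda)t+\beta^2}{t(t+\lambda)},\\
\frac{\ell^3}{t^2(t+\lambda)^3}&=\alpha^3t^{-2}+3\alpha^2(\beta-\alpha\lambda)t^{-3}+O(t^{-4}).
\end{align*}
By \eqref{eq:RV} we have $R_{-1}=0$, that is,
\begin{equation}\label{eq:c1}
\alpha(2\beta-\alpha\lambda)=0 .
\end{equation}
It follows that $16R_{-2}=6\beta^2-\alpha^3$ and $16R_{-3}=-6\lambda\beta^2-3\alpha^2(\beta-\alpha\lambda)$. Comparing $R_{-2}$ and $R_{-3}+\lambda R_{-2}$ with \eqref{eq:RV} gives
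\begin{align}
c^3(\alpha^3-6\beta^2)&=16+8ac,\label{eq:c2}\\
c^3\alpha^2(2\alpha\lambda-3\beta)&=32\lambda .\label{eq:c3}
\end{align}
Finally $V$ is the polynomial part of $R$, so
\begin{equation}\label{eq:v}
v=6k^3\Big(t(t+\lambda)^3+\tfrac32(t+\lambda)\ell+\tfrac38\alpha^2\Big).
\end{equation}
There are three cases.

\emph{Case 1: $\alpha=0$.} Then $\lambda=0$ by \eqref{eq:c3}. Put $b=c\beta$. From \eqref{eq:c2} and \eqref{eq:v},
\[
a=\frac1{3k^2}-\frac{3b^2}{4},\qquad v=6k^3t^4-\tfrac32kbt,\qquad z=b-6k^2t^3 .
\]
Define $p,q$ by $p-q=b$ and $p+q=2/(3k)$. Then $3pq=a$, and the substitution $t\mapsto t/k$ takes $(t-v,t+v,z)$ to \eqref{eq:I}.

\emph{Case 2: $\alpha\neq0$ and $\lambda=0$.} Then $\beta=0$ by \eqref{eq:c1}. Put $r=c\alpha/4$. From \eqref{eq:c2} and \eqref{eq:v},
\[
a=\frac{1-4r^3}{3k^2},\qquad v=6k^3t^4-6krt^2+\frac{r^2}{k},\qquad z=4rt-6k^2t^3 .
\]
The substitution $t\mapsto t/k$ gives \eqref{eq:II} with $h=1/k$.

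\emph{Case 3: $\alpha\lambda\neq0$.} By \eqref{eq:c1} we have $\beta=\alpha\lambda/2$, and \eqref{eq:c3} becomes $(c\alpha)^3=64$. So $c\alpha=4$ and $c\beta=2\lambda$. Put $\mu=k^2\lambda^2$. Then \eqref{eq:c2} gives $k^2a=-1-3\mu$, and we have
\[
kv(0)=1-3\mu,\qquad z(0)=2\lambda,\qquad z'(0)=4-6\mu .
\]
The coefficient of $t$ in \eqref{eq:quartic} is $A=6v(0)^2+2a+(3z(0)^2+a)z'(0)$. Therefore
\[
k^2A=6(1-3\mu)^2-2(1+3\mu)+(9\mu-1)(4-6\mu)=0 .
\]
This contradicts $A\neq0$, so the third case does not occur.
\end{proof}

\begin{corollary}\label{cor:cubes}
No polynomial of degree one is a sum of three cubes of polynomials in $\Q[t]$ of degree at most $4$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:classify} with $a=0$. For \eqref{eq:I} the coefficient $3a(p+q)$ of $t$ vanishes. For \eqref{eq:II} we need $h\neq0$, and hence $4r^3=1$, which has no rational solution.
\end{proof}

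\begin{remark}
Polynomial curves contained in a single fibre, for which $A=0$, have been studied before. See Mordell \cite{M42} for sums of three cubes, and Bremner \cite{B77} for the surface $x^3+y^3+z^3=x+y+z$, which contains the curve \eqref{eq:II} with $h=r=1$.
\end{remark}

\section{Geometry of the compactification}\label{sec:geometry}
Here we check that the surfaces in Theorem \ref{thm:HP} are not degenerate. This section is not needed for the main theorems. We use the following result.

\begin{theorem}[Uppal, {\cite[\S\S5--6 and Table 1]{U22}}]\label{thm:Uppal}
Let $a$ be a non-zero integer and $f=g_a$. For all but finitely many $n\in\Z$ such that $g_a(u)-n$ is irreducible over $\Q$, the surface $X_n$ is smooth and the Galois orbits on its $27$ lines consist of three coplanar triples and one orbit of size $18$.
\end{theorem}

\begin{proposition}
Let $f$ be as in Theorem \ref{thm:HP}. For every $n\in\Z$, the surface $X_n$ and its curve at infinity are smooth. For all but $O_f(N^{1/3})$ integers $|n|\leq N$, the group $\Pic X_n$ has rank one. For these $n$ there is no line and no conic on $X_n$ over $\Q$.
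\end{proposition}

\begin{proof}
Since $g_3(3mu)=9m(3m^2u^3+u)$, it suffices to treat $f=g_a$ with $a\in\{-85,3\}$. The curve at infinity is the Fermat cubic. It is smooth, so $X_n$ is smooth along it. At an affine singular point each coordinate is $\pm\theta$, where $\theta=\sqrt{-a/3}$. Then $n$ is an odd multiple of $g_a(\theta)=2a\theta/3$, which is impossible as $\theta\notin\Q$.

The monic cubic $g_a(u)-n$ is reducible only if $n\in g_a(\Z)$. So the conclusion of Theorem \ref{thm:Uppal} holds for all but $O(N^{1/3})$ integers $|n|\leq N$. Let $H$ be the hyperplane class. A coplanar triple of lines has sum $H$ and all $27$ lines have sum $9H$, so every orbit sum is a multiple of $H$. The lines generate $\Pic\bar X_n$, so the orbit sums span the Galois invariants of $\Pic\bar X_n\otimes\Q$. As $H$ is primitive, $\Pic X_n=\Z H$, and every curve on $X_n$ over $\Q$ has degree divisible by $3$.
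\end{proof}

\section{Main theorems}\label{sec:main}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:HP}}]
We have $u^3-85u\equiv u^3-u\equiv0\pmod 6$ for all $u\in\Z$. For $m$ odd, we also have $3m^2u^3+u\equiv0\pmod2$. So in both cases $\U_n(\A_\Z)\neq\emptyset$ implies $d\mid n$. As $\U_n(\Z)\subseteq\U_n(\A_\Z)$, it remains to find an integral point when $n=dt$ with $t\in\Z$.

Let $f(u)=u^3-85u$. Apply Proposition \ref{prop:II} with $h=1$ and $r=4$. Then $a=(1-256)/3=-85$, and the coefficient of $t$ is $\tfrac23\cdot3\cdot(128-125)=6$. Thus
\begin{equation}\label{eq:85}
f(6t^4-24t^2+t+16)+f(-6t^4+24t^2+t-16)+f(16t-6t^3)=6t .
\end{equation}

Let $f(u)=3m^2u^3+u$. Apply Proposition \ref{prop:I} with $p=q=1$ and with $mt$ in place of $t$. This gives
\[
g_3(3mt-18m^4t^4)+g_3(3mt+18m^4t^4)+g_3(-18m^3t^3)=18mt .
\]
Since $g_3(3mu)=9mf(u)$, division by $9m$ yields
\begin{equation}\label{eq:3m}
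f(t-6m^3t^4)+f(t+6m^3t^4)+f(-6m^2t^3)=2t .
\end{equation}
All the arguments in \eqref{eq:85} and \eqref{eq:3m} are integers.
\end{proof}

\begin{example}
For $f(u)=u^3-85u$ and $n=6,12,18$, identity \eqref{eq:85} gives the points $(-1,3,10)$, $(18,-14,-16)$ and $(289,-283,-114)$.
\end{example}

\begin{corollary}
Let $P(u)=(u^3-85u)/6$, or let $P(u)=(3m^2u^3+u)/2$ with $m$ odd. Then every integer is a sum of three elements of $P(\Z)$, while only $O_P(N^{2/3})$ integers $|n|\leq N$ are sums of two.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{thm:HP}. For the second, note that $P$ is a constant multiple of $g_a$ for some $a\in\Q$. With $s=x+y$ and $w=x-y$, we have
\[
4\big(g_a(x)+g_a(y)\big)=s(s^2+3w^2+4a).
\]
Apart from finitely many pairs $(x,y)\in\Z^2$, the inequalities $0<|P(x)+P(y)|\leq N$ therefore force $1\leq|s|\ll N^{1/3}$ and $|w|\ll(N/|s|)^{1/2}$. There are $O(N^{2/3})$ such pairs $(s,w)$.
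\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:density}}]
Put $c=f(-a_2/3)$. Let $\Lambda$ be a subring of $\Q$ containing $a_2/3$. By \eqref{eq:complete}, we have $\U_n(\Lambda)\neq\emptyset$ if and only if $n-3c\in F_a(\Lambda^3)$.

(1) Take $\Lambda=\Z$. The hypotheses give $3\mid a$, so we may use $p=a/3$ and $q=1$ in Proposition \ref{prop:I}. The polynomials \eqref{eq:I} then lie in $\Z[t]$. They give an integral point for every
\[
n=3c+(a/3)^3-1+a(a+3)t,\qquad t\in\Z,
\]
and $a(a+3)\neq0$ by assumption.

(2) Take $\Lambda=\Z$, and $h=1$ in Proposition \ref{prop:II}. The polynomials \eqref{eq:II} lie in $\Z[t]$ and $a\in\Z$. So
\[
A=\tfrac23(r-1)\big(2r^3-(r+1)^3\big)
\]
is an integer, and there is an integral point for every $n\in3c+A\Z$. We have $A\neq0$ because $r\neq1$ and $2$ is not a rational cube.

(3) Take $\Lambda=\Z[1/3]$. Choose $p\in\{1,3\}$ with $3p^2\neq-a$, and put $q=a/(3p)\in\Lambda$. Then $A=3a(p+q)$ is a non-zero element of $\Lambda$. By Proposition \ref{prop:I}, $\U_n(\Lambda)\neq\emptyset$ for every integer $n$ in the coset $3c+p^3-q^3+A\Lambda$. The ring $\Lambda/A\Lambda$ is finite and $\Z$ maps onto it, so the integers in this coset form a residue class.
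\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:section}}]
Write $f(u)=\alpha g_a(u+\beta)+\gamma$ with $\alpha,\beta,\gamma,a\in\Q$. By hypothesis $\alpha a\neq0$. Choose $p\in\Q^\times$ with $3p^2\neq-a$, and put $q=a/(3p)$. Then \eqref{eq:I} is a section of $F_a$. Subtracting $\beta$ from each coordinate and making an affine substitution in $t$ gives the required polynomials. Conversely, a solution of degree at most $3$ would give a section of $F_a$ of degree at most $3$, contradicting Lemma \ref{lem:degree}.
\end{proof}

\begin{remark}
Let $f$ be as in Theorem \ref{thm:section}, and let $M$ be a common denominator of the coefficients of $x,y,z$. Then every integer is a sum of three values of $f$ at arguments in $\frac1M\Z$.
\end{remark}

\section{Sums of three tetrahedral numbers}\label{sec:tet}
Sun's question asks whether the surface
\[
\mathcal{T}_n: u_1(u_1+1)(u_1+2)+u_2(u_2+1)(u_2+2)+u_3(u_3+1)(u_3+2)=6n
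\]
has an integral point for every $n\in\Z$. Uppal \cite[\S9]{U22} showed that there is neither a local obstruction nor an integral Brauer--Manin obstruction. In the coordinates $(x,y,z)=(u_1+1,u_2+1,u_3+1)$, the equation is $F_{-1}(x,y,z)=6n$.

\begin{theorem}
For every $n\in\Z$, both $\mathcal{T}_n(\Z[1/3])$ and $\mathcal{T}_n(\Z[\sqrt{-3}])$ are non-empty.
\end{theorem}

\begin{proof}
Proposition \ref{prop:I} with $p=1$ and $q=-1/3$ gives
\[
F_{-1}\big(3t-6t^4,\ -t+6t^4,\ \tfrac43-6t^3\big)=\tfrac{28}{27}-2t .
\]
Taking $t=\tfrac{14}{27}-3n$ proves the first assertion. For the second, take $p=q=\sqrt{-3}/3$ and $t=n\sqrt{-3}$. This gives
\[
F_{-1}\big(-3n-54n^4\sqrt{-3},\ -3n+54n^4\sqrt{-3},\ -54n^3\big)=6n .\qedhere
\]
\end{proof}

No other choice of section of degree $4$ removes the denominator $3$.

\begin{proposition}
Let $(x,y,z)$ be a section of $F_{-1}$ of degree at most $4$. Then there is no $t_0\in\Q_3$ with $(x(t_0),y(t_0),z(t_0))\in\Z_3^3$.
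\end{proposition}

\begin{proof}
By Theorem \ref{thm:classify}, we may assume that the section is \eqref{eq:I} or \eqref{eq:II}.

For \eqref{eq:II} we have $h^2(1-4r^3)=-3$. With $k=1/h$, this says that
\[
r^3=\frac{1+3k^2}{4}=\Big(\frac{1+k}2\Big)^3+\Big(\frac{1-k}2\Big)^3 .
\]
As $r>0$, Theorem \ref{thm:Euler} gives $k=\pm1$ and $r=1$. Then $F_{-1}(x,y,z)=0$ by Proposition \ref{prop:II}, so this is not a section.

For \eqref{eq:I} we have $pq=-1/3$. Let $\nu$ be the $3$-adic valuation. Since $\nu(p)+\nu(q)=-1$, these two valuations are distinct and the smaller one is negative. Hence $\nu(p+q)=\nu(p-q)\leq-1$. Suppose that $x(t_0),y(t_0)\in\Z_3$. Their sum is $3(p+q)t_0$, so $t_0\in\Z_3$. But then
\[
z(t_0)=p-q-3t_0^2\big(x(t_0)+y(t_0)\big)\notin\Z_3 .\qedhere
\]
\end{proof}

\end{document}
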